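# A SHORT CONSTRUCTION OF THE VORTEX MASTER SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bradlow, Daskalopoulos and Wentworth that the moduli spaces of $\tau$-stable pairs on a Riemann surface are the reductions of one compact space by a circle action. A single chart gives the smooth structure, the Kähler property and the local Morse theory. The critical values, and the birationality of the reductions, are obtained by moving pairs along straight lines.

## 1. Introduction

The stability of a holomorphic bundle with a section depends on a real number, so these objects have a family of moduli spaces. Bradlow, Daskalopoulos and Wentworth [B-D-W] showed that the whole family comes from one "master space" by symplectic reduction. The purpose of this paper is to simplify the proof of their theorem.

*Throughout*, $\Sigma$ is a compact Riemann surface of genus $g\ge2$, and $E\to\Sigma$ has rank $R\ge 2$ and degree $d>R(2g-2)$, as in [B-D-W]. We write $\mu$ for degree divided by rank. A *pair* is a holomorphic bundle with a holomorphic section, possibly zero.

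**Definition 1.1.** A pair $(E,\phi)$ is *$\tau$-stable* if

(i) $\mu(F)<\tau$ for every subbundle $0\ne F\subseteq E$;

(ii) $\mu(E/F)>\tau$ for every subbundle $F\ne E$ with $\phi\in H^0(F)$.

Weak inequalities define *$\tau$-semistability*.

The set $\mathcal T$ of *critical values of the parameter* consists of $d/R$ and the fractions $p/q\in[d/R,\,d/(R-1)]$ with $0<q<R$. For the other values one has the following spaces.

**Theorem 1.2.** ([B-D1], [Be], [G-P]; see also [BGMMN]) *For $\tau\notin\mathcal T$ the $\tau$-stable pairs form an open set of pairs, and their isomorphism classes form a Kähler manifold $\mathcal B_\tau$. It is a projective variety and a fine moduli space.*

For the main theorem we need only the definition of the Kähler structure on $\mathcal B_\tau$, which is recalled in §2.5.

**Theorem 1.3.** ([B-D-W], Theorem 1.3) *There is a compact Hausdorff space $\hat{\mathcal B}$, with a $U(1)$-action and an invariant continuous function $f$, whose points are represented by pairs that are semistable for some $\tau$. Every such pair determines an orbit. An invariant open set $\hat{\mathcal B}_0\subset\hat{\mathcal B}$ is a Kähler V-manifold of dimension $d+1+(R^2-R)(g-1)$ for the $L^2$ metric. Moreover:*

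*(i) The action is quasi-free: each point is fixed or has trivial isotropy. Points of the second kind are manifold points of $\hat{\mathcal B}_0$. The action on $\hat{\mathcal B}_0$ is holomorphic and symplectic.*

*(ii) Up to a constant factor, $f$ is a moment map on $\hat{\mathcal B}_0$. Its set of critical values there is $\mathcal T$, which is also the image under $f$ of the whole fixed set of $\hat{\mathcal B}$.*

*(iii) For every $\tau$, the space $f^{-1}(\tau)/U(1)$ parametrizes the S-equivalence classes of $\tau$-semistable pairs. For $\tau\notin\mathcal T$ it is isomorphic to $\mathcal B_\tau$ as a Kähler manifold.*

*(iv) If $R=2$ and $d$ is odd, then $\hat{\mathcal B}=\hat{\mathcal B}_0$, with at most $\mathbb Z_2$ singularities, all on the minimum of $f$. In this case $f$ is a Morse–Bott function which is perfect over every field.*

This wording makes two conventions of [B-D-W] explicit. First, $\hat{\mathcal B}_0$ is their locus of finite stabilizers, which is a V-manifold (their Proposition 2.13). The open subset with trivial stabilizers is a Kähler manifold and contains every regular level. Second, semistable pairs are identified when their graded objects are isomorphic, as in their Proposition 3.2.

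We also recover their birationality theorem.

**Corollary 1.4.** *The varieties $\mathcal B_\tau$, for noncritical $\tau\in(d/R,\,d/(R-1))$, are nonempty and mutually birational.*

In [B-D-W] the master space is built twice: as a symplectic quotient, and inside a possibly non-Hausdorff complex quotient. Each construction adapts the deformation theory of [B-D1], and the two are then matched. The range of $f$ comes from a connectedness argument based on [B-D2]. Birationality comes from two filtrations, the limits of the gradient flow, and codimension estimates. Later constructions use geometric invariant theory ([Th2], [O-S-T]), which gives projective master spaces but not the $L^2$ metric. A general gauge theory of oriented pairs is developed in [L-T].

We keep the definitions of $\hat{\mathcal B}$, the action and $f$ from [B-D-W], and make two main changes.

First, we never form the complex quotient. In the chart given by the implicit function theorem, the Hermitian metric is constant to first order and the circle acts linearly at a fixed point. This gives both the Kähler and the Morse–Bott property. The idea of using such charts as normal coordinates comes from Itoh's work on instantons [I].

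Second, we hold the section fixed and vary the holomorphic structure. The equation $\bar\partial\phi=0$ then defines an affine space. Straight lines in it show that almost every pair is stable for all $\tau\in(d/R,\,d/(R-1))$ at once. This replaces the connectedness argument, the filtrations and the codimension estimates. The closest earlier result is [BGMMN, Lemma 3.2 and Theorem 3.3], where such a common open set is obtained from families of extensions and a dimension count.

The vanishing argument for $d_2^*$ in Lemma 2.7 is that of [Th1] and [B-D-W], and the proof of perfection follows Frankel [F].

## 2. The master space

### §2.1 Preliminaries

Give $\Sigma$ area $2\pi$ and fix a Hermitian metric on $E$. Identify unitary connections $A$ with operators $\bar\partial_A$. The configurations $x=(A,\phi)$ form an affine space over
$$V=\Omega^{0,1}(\operatorname{End}E)\oplus\Omega^0(E).$$
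We give $V$ the $L^2$ Hermitian product, linear in the first variable, and put $\omega(v,w)=\operatorname{Re}\langle iv,w\rangle$. Let $Z_\tau$ be the set of solutions of the vortex equations
$$\bar\partial_A\phi=0,\qquad \Psi(x):=i\Lambda F_A+\phi\phi^*=\tau I,\tag{2.1}$$
and let $Z=\bigcup_\tau Z_\tau$. These are the equations of [B-D-W] after rescaling $\phi$ and the area form.

We complete configurations in $L^2_1$ and the unitary gauge group $\mathcal G$ in $L^2_2$. We use two standard facts (cf. [D-K, §§2.3, 4.2]). The Hilbert Lie group $\mathcal G$ acts smoothly and properly. Every solution of (2.1) is gauge equivalent to a smooth one, by elliptic regularity in a Coulomb gauge.

We next recall S-equivalence (cf. [K], [K-N]). Consider triples $(F,W,\sigma)$, where $F$ is a coherent sheaf, $W$ a finite dimensional vector space and $\sigma:W\to H^0(F)$ a linear map. They form an abelian category, on which
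$$\theta=\deg F-\tau\operatorname{rank}F+(R\tau-d)\dim W$$
is additive. The triple $(E,\mathbb C,\phi)$ has $\theta=0$, and $\tau$-semistability says that $\theta\le0$ on its subobjects. The triples with these two properties form an abelian subcategory. Their sheaves are torsion free, so their length in this subcategory is at most $\operatorname{rank}F+\dim W$.

The sum of the Jordan–Hölder factors of a semistable pair therefore has the form
$$(E_0,\phi_0)\oplus E_1\oplus\dots\oplus E_n,$$
where $(E_0,\phi_0)$ is $\tau$-stable or $E_0=0$, and $E_1,\dots,E_n$ are stable bundles of slope $\tau$. Such sums are called *$\tau$-polystable*, and they are semistable. Two semistable pairs are *S-equivalent* if these sums are isomorphic.

A $\tau$-semistable pair can exist only if
$$d/R\le\tau\le d/(R-1).\tag{2.2}$$
To see this, apply Definition 1.1(i) to $E$, and (ii) to the subbundle generated by $\phi$, which is zero or a line bundle of nonnegative degree. It follows that for $\tau\notin\mathcal T$ we have $n=0$ above, so semistable pairs are stable.

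The analytic input consists of two theorems which predate the master space.

**Theorem 2.1.** (Bradlow [B], with [N-S] for the bundle summands) *A pair is isomorphic to a point of $Z_\tau$ if and only if it is $\tau$-polystable.*

**Theorem 2.2.** (Uhlenbeck [U]; in this form, [W, Theorems A and F]) *Let $A_n$ be unitary connections on $E$ with curvature bounded in $L^2$. After passing to a subsequence and changing gauge, $A_n$ converges weakly in $L^2_1$ to a connection $A$, and $d_A^*(A_n-A)=0$.*

### §2.2 The circle action

Fix $z_0\in\Sigma$. For $\gamma\in\mathcal G$ write the closed form $(\det\gamma)^{-1}d(\det\gamma)$ as a harmonic form plus $dv$, with $\int v=0$. Put $\chi(\gamma)=(e^{-v}\det\gamma)(z_0)$. Then $\chi:\mathcal G\to U(1)$ is a smooth character, and
$$\chi(e^u)=\exp\Big(\frac1{2\pi}\int_\Sigma\operatorname{Tr}u\Big).\tag{2.3}$$
Any character satisfying (2.3) would serve. Set
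$$\mathcal G_0=\ker\chi,\qquad \hat{\mathcal B}=Z/\mathcal G_0,\qquad f=\frac dR+\frac{\|\phi\|^2}{2\pi R}.$$
Integrating the trace of (2.1) shows that $f=\tau$ on $Z_\tau$. The circle $\mathcal G/\mathcal G_0=U(1)$ acts on $\hat{\mathcal B}$ by $e^{is}[A,\phi]=[A,e^{is/R}\phi]$.

The stabilizer $\mathcal G_x$ of $x$ is the compact group of parallel unitary endomorphisms fixing $\phi$. On it $\chi=\det$, by (2.3). Let $\hat{\mathcal B}_0$ be the set of classes for which $\Gamma_x=\mathcal G_x\cap\mathcal G_0$ is finite.

**Lemma 2.3.** *If $\mathcal G_x=1$, then $[x]$ has trivial isotropy in $U(1)$. Otherwise $[x]$ is fixed and $f(x)\in\mathcal T$.*

*Proof.* The isotropy group is $\chi(\mathcal G_x)$. Suppose $1\ne\gamma\in\mathcal G_x$. Let $Q$ be the orthogonal projection onto an eigenbundle of $\gamma$ with eigenvalue different from $1$, and let $q$ be its rank. Then $Q$ is parallel and $Q\phi=0$. So $e^{isQ/q}$ lies in $\mathcal G_x$ and has character $e^{is}$, and $[x]$ is fixed.

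By (2.1) the eigenbundle has slope $f(x)$. Either $q<R$, or this slope is $d/R$. With (2.2) this gives $f(x)\in\mathcal T$. ∎

### §2.3 Level sets and compactness

A holomorphic section $u$ of a Hermitian holomorphic bundle with curvature $F$ satisfies the Bochner formula
$$\|\nabla u\|^2=\langle i\Lambda F\,u,u\rangle.\tag{2.4}$$

**Lemma 2.4.** *Let $(A,\phi),(A',\phi')\in Z_\tau$. Let $u:(E,\bar\partial_A)\to(E,\bar\partial_{A'})$ be holomorphic, with $u\phi=c\phi'$ and $c\in\{0,1\}$. Then $u$ is parallel and $u^*\phi'=c\phi$.*

*Proof.* By (2.1), $i\Lambda F\,u=u\phi\phi^*-\phi'\phi'^*u$. Since $\|\phi\|=\|\phi'\|$, formula (2.4) gives
$$\|\nabla u\|^2=\|u\phi\|^2-\|u^*\phi'\|^2=-\|u^*\phi'-c\phi\|^2 .$$
Both sides must vanish. ∎

**Proposition 2.5.** *The space $f^{-1}(\tau)/U(1)=Z_\tau/\mathcal G$ is in natural bijection with the S-equivalence classes of $\tau$-semistable pairs.*

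*Proof.* By Theorem 2.1 it suffices to show that isomorphic points of $Z_\tau$ are gauge equivalent. If $u$ is an isomorphism, Lemma 2.4 shows that $u$ is parallel and $u^*u\phi=\phi$. Then $u(u^*u)^{-1/2}$ is unitary and parallel, and takes $\phi$ to $\phi'$. ∎

**Proposition 2.6.** *$\hat{\mathcal B}$ is compact and Hausdorff.*

*Proof.* It is Hausdorff because the action is proper. It is second countable, so we may test compactness on sequences.

Let $(A_n,\phi_n)\in Z_{\tau_n}$. By (2.2) we may assume that $\tau_n$ converges, so $\|\phi_n\|$ is bounded. Formula (2.4) reads
$$\|\nabla_{A_n}\phi_n\|^2+\|\phi_n\|_{L^4}^4=\tau_n\|\phi_n\|^2.$$
Hence $F_{A_n}$ is bounded in $L^2$, by (2.1). Apply Theorem 2.2 and write $A_n=A+a_n$. The embedding $L^2_1\subset L^4$ is compact, so $a_n\to0$ in $L^4$. The sections $\phi_n$ are then bounded in $L^2_1$, and we may assume that they converge in $L^4$. In the system
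$$d_A^*a_n=0,\qquad i\Lambda d_Aa_n=\tau_nI-\phi_n\phi_n^*-i\Lambda(F_A+a_n\wedge a_n),\qquad \bar\partial_A\phi_n=-a_n^{0,1}\phi_n,$$
the right hand sides converge in $L^2$. By the elliptic estimate, $(A_n,\phi_n)$ converges in $L^2_1$, and the limit lies in $Z$.

Each gauge transformation used is a unit scalar times an element of $\mathcal G_0$. A subsequence of these scalars converges, so we obtain convergence in $Z/\mathcal G_0$. ∎

### §2.4 Charts and the Kähler structure

At $x=(A,\phi)\in Z$ consider the operators
$$d_1u=(-\bar\partial_Au,\,u\phi),\qquad d_2(\alpha,\eta)=\bar\partial_A\eta+\alpha\phi,$$
where $u\in\Omega^0(\operatorname{End}E)$ and $(\alpha,\eta)\in V$. The first is the infinitesimal gauge action, the second is the derivative of $\bar\partial_A\phi$, and $d_2d_1=0$. Their adjoints are
$$d_1^*(\alpha,\eta)=-\bar\partial_A^*\alpha+\eta\phi^*,\qquad d_2^*\beta=(\beta\phi^*,\,\bar\partial_A^*\beta).$$
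The variation $\alpha$ changes $A$ by $\alpha-\alpha^*$, and $\bar\partial_A^*\alpha=-i\Lambda\partial_A\alpha$. Therefore
$$d\Psi_x(v)=d_1^*v+(d_1^*v)^*.\tag{2.5}$$

Let $\mathfrak g=\operatorname{Lie}\mathcal G_0$. Its complexification $\mathfrak g^{\mathbb C}$ is the $L^2$-orthogonal complement of $I$. Let $P$ be the orthogonal projection onto it, and put
$$D=(Pd_1^*,\,d_2):V\to\mathfrak g^{\mathbb C}\oplus\Omega^{0,1}(E),\qquad T_x=\ker D.$$
Note that $T_x$ is a complex subspace of $V$.

**Lemma 2.7.** *If $\Gamma_x$ is finite, then $DD^*:L^2_2\to L^2$ is invertible, and $\dim T_x=d+1+(R^2-R)(g-1)$.*

*Proof.* We may take $x$ smooth. The operator $(d_1^*,d_2)$ equals $-\bar\partial_A^*\oplus\bar\partial_A$ up to terms of order zero. It is thus elliptic, of index $R^2(g-1)+d-R(g-1)$. The index of $D$ is larger by one, and $DD^*$ has index zero. It remains to show that $D^*$ is injective.

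Suppose $d_1u+d_2^*\beta=0$ with $u\in\mathfrak g^{\mathbb C}$. The two terms are orthogonal, so both vanish. By Lemma 2.4, $d_1(u^*)=0$ as well. Thus $u-u^*$ and $i(u+u^*)$ lie in $\operatorname{Lie}\Gamma_x=0$, and $u=0$.

If $\phi\ne0$, then $\beta\phi^*=0$ forces $\beta=0$. If $\phi=0$, then $E$ is semistable of slope greater than $2g-2$. In that case the harmonic form $\beta$ vanishes because $H^1(E)=\operatorname{Hom}(E,K_\Sigma)^*=0$. ∎

It follows that $D$ is onto and $V=T_x\oplus\operatorname{im}D^*$. The orthogonal projection
$$\Pi_x=1-D^*(DD^*)^{-1}D$$
onto $T_x$ depends smoothly on $x$.

**Proposition 2.8.** *$\hat{\mathcal B}_0$ is open in $\hat{\mathcal B}$. It is a Kähler V-manifold, modelled at $[x]$ on $T_x/\Gamma_x$, and the circle acts by holomorphic isometries.*

*Proof.* The set $Z$ is the zero set of the smooth map $S=(P\Psi,\bar\partial_A\phi)$, with values in the $L^2$ completion of $i\mathfrak g\oplus\Omega^{0,1}(E)$. Write
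$$V=T_x\oplus d_1\mathfrak g\oplus N,\qquad N=d_1(i\mathfrak g)\oplus\operatorname{im}d_2^*.$$
By (2.5), $dS_x$ is onto and kills $T_x$. It kills $d_1\mathfrak g$ because $Z$ is gauge invariant. It is injective on $N$: if it kills $w=d_1h+d_2^*\beta$, with $h\in i\mathfrak g$, then
$$\|w\|^2=\tfrac12\langle d\Psi_x(w),h\rangle+\operatorname{Re}\langle d_2w,\beta\rangle=0.$$
By the implicit function theorem, $Z$ is near $x$ a graph over its tangent space $T_x\oplus d_1\mathfrak g$. Restricting to a small ball in $T_x$ gives a $\mathcal G_x$-equivariant smooth map
$$\psi(t)=x+t+n(t)\in Z,\qquad n(t)\in N,\quad n(t)=O(|t|^2).$$

The map $(\gamma,t)\mapsto\gamma\psi(t)$ from $\mathcal G_0\times T_x$ to $Z$ is a diffeomorphism near $(1,0)$. Suppose $\gamma\psi(t)=\psi(t')$ with $t,t'$ small. By properness, $\gamma=\gamma'\gamma_0$ with $\gamma_0\in\Gamma_x$ and $\gamma'$ near $1$. Then $\gamma'\psi(\gamma_0t)=\psi(t')$, so $\gamma'=1$. Thus $\psi$ identifies a ball modulo $\Gamma_x$ with a neighbourhood of $[x]$ in $\hat{\mathcal B}$, on which all stabilizers are finite. These charts are smoothly compatible, since each is a transversal to the orbits in the manifold $Z$.

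At each such point $y$, the projection $\Pi_y$ identifies $T_yZ/d_1\mathfrak g$ with the Hermitian space $T_y$, compatibly with the action of $\mathcal G$. This defines an almost Hermitian structure on $\hat{\mathcal B}_0$ which is invariant under the circle. In the chart it is
$$H_t(w,w')=\big\langle\Pi_{\psi(t)}(w+dn_tw),\;w'+dn_tw'\big\rangle,\qquad w,w'\in T_x.$$
Differentiate at $t=0$. The terms coming from $n$ vanish because $\Pi_xN=0$. The term $\langle\dot\Pi w,w'\rangle$ vanishes because $\Pi^2=\Pi$ implies $\Pi\dot\Pi\Pi=0$.

So both the metric $\operatorname{Re}H$ and the form $\omega=-\operatorname{Im}H$ are constant to first order at $t=0$. Hence $\nabla\omega=0$ at $[x]$ for the Levi-Civita connection. Since $x$ was arbitrary, the almost complex structure is parallel, and the structure is Kähler. ∎

Together with Lemma 2.3, this proves Theorem 1.3(i).

### §2.5 The moment map and the reduced spaces

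The circle action is generated by $\xi=\Pi_x(0,i\phi/R)$. For $v=(\alpha,\eta)\in T_x$,
$$\omega(\xi,v)=-\frac1R\operatorname{Re}\langle\phi,\eta\rangle=-\pi\,df(v).\tag{2.6}$$
Thus $-\pi f$ is a moment map, and the critical points of $f$ on $\hat{\mathcal B}_0$ are the fixed points.

Let $\tau\notin\mathcal T$. By Lemma 2.3, $f^{-1}(\tau)$ is a regular level consisting of manifold points, and the circle acts freely on it. The tangent space of its Kähler reduction is the Hermitian orthogonal complement of $\xi$ in $T_x$. Since $(0,\phi)=d_1I$, this complement is
$$\ker d_1^*\cap\ker d_2.\tag{2.7}$$

The complex manifold $\mathcal B_\tau$ is the quotient of the manifold of stable pairs by the complex gauge group. Its tangent space is $\ker d_2/\operatorname{im}d_1$, and its metric is the $L^2$ metric on the harmonic representatives (2.7) at a vortex. The bijection of Proposition 2.5 is induced by the inclusion of $Z_\tau$ in the stable pairs. It is therefore smooth, with complex linear isometric derivative. This proves Theorem 1.3(iii).

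## 3. Critical values

We must show that each $\tau\in\mathcal T$ is attained at a fixed point in $\hat{\mathcal B}_0$. This requires a supply of stable pairs.

We use two classical facts [N-S]. Stable bundles of every rank and degree exist on $\Sigma$. In a holomorphic family of bundles, the non-stable members form a closed analytic subset (see also [Te]). In particular:

$(*)$ *If one member of a complex line of operators $\bar\partial+\lambda\alpha$ is stable, then so are all members outside a closed discrete set of $\lambda\in\mathbb C$.*

Call a pair $(F,\phi)$ of rank $r\ge2$ and degree $e$ *general* if $\phi$ has no zeros and both $F$ and $F/\mathcal O\phi$ are stable.

**Proposition 3.1.** *A general pair is $\tau$-stable for all $\tau\in(e/r,\,e/(r-1))$. If $e>r(g-1)$, then general pairs exist, and every pair with $\phi\neq0$ is a $C^\infty$ limit of them.*

*Proof.* Subbundles of $F$ have slope at most $e/r$, and quotients of $F/\mathcal O\phi$ have slope at least $e/(r-1)$. This is the first assertion.

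Now take any pair $(\bar\partial,\phi)$ with $\phi\ne0$. We first remove its zeros. On a small disc about a zero, choose a holomorphic frame in which $\phi=z^ke_1$. Let $\rho$ be a cutoff function supported in the disc and equal to $1$ near $z=0$. Put
$$\phi_\lambda=\phi+\lambda\rho\,e_2,\qquad \bar\partial_\lambda=\bar\partial-\lambda z^{-k}(\bar\partial\rho)\,e_2\otimes e_1^*.$$
The operator is smooth because $\bar\partial\rho=0$ near $z=0$, and $\bar\partial_\lambda\phi_\lambda=0$. Doing this at each zero gives a line of pairs through $(\bar\partial,\phi)$ whose sections vanish nowhere for $\lambda\ne0$.

Any two smooth sections without zeros are related by a smooth automorphism of the bundle, since their complements have the same rank and degree. Fix one such section $\phi_0$. Every pair without zeros is then isomorphic to a point of the complex *affine* space
$$\mathcal A=\{\bar\partial:\bar\partial\phi_0=0\}.$$
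The induced operator on $F/\mathcal O\phi_0$ depends affinely on the point of $\mathcal A$.

Some point of $\mathcal A$ has stable quotient: take the direct sum of $\mathcal O$ and a stable bundle. Some point has $F$ stable: a stable bundle has a nonzero section by Riemann–Roch, and by $(*)$ we can remove its zeros while keeping the bundle stable. By $(*)$, a line through these two points contains a general pair. Join any point of $\mathcal A$ to this pair and apply $(*)$ once more. We find that general pairs are dense in $\mathcal A$, and hence among all pairs with $\phi\ne0$. ∎

**Proposition 3.2.** *Each $\tau\in\mathcal T$ is the value of $f$ at a fixed point in $\hat{\mathcal B}_0$.*

*Proof.* We construct a $\tau$-polystable pair $(E_0,\phi)\oplus E_1$ with exactly one stable bundle summand. If $\tau=d/R$, take $E_0=0$.

Otherwise write $\tau=p/q$ with $0<q<R$, choosing $q=R-1$ if $\tau=d/(R-1)$. Let $E_1$ be stable of rank $q$ and degree $p$. Put $r=R-q$ and $e=d-p$. Since $(R-1)\tau\le d<R\tau$,
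$$(r-1)\tau\le e<r\tau,$$
and by our choice of $q$ equality can occur only if $r=1$. If $r=1$, take for $(E_0,\phi)$ a line bundle of degree $e$ with a nonzero section. If $r\ge2$, then
$$e>(r-1)\tau>(r-1)(2g-2)\ge r(g-1),$$
and Proposition 3.1 supplies a $\tau$-stable pair $(E_0,\phi)$.

By Theorem 2.1 the sum is represented by some $x\in Z_\tau$. Its two summands are non-isomorphic simple objects of the subcategory of §2.1. By Schur's lemma, $\ker d_1$ is spanned by the projection onto $E_1$. This has nonzero trace, so $\operatorname{Lie}\Gamma_x=0$ and $[x]\in\hat{\mathcal B}_0$. By Lemma 2.4, $\ker d_1$ is closed under adjoints, so it contains a nonzero skew-Hermitian element. Thus $\mathcal G_x\ne1$, and $[x]$ is fixed. ∎

With Lemma 2.3 and (2.6), this proves Theorem 1.3(ii).

## 4. Morse theory in rank two

*Proof of Theorem 1.3(iv).* Let $R=2$ with $d$ odd, and let $\gamma\in\Gamma_x$. Then $\gamma$ is parallel and unitary, with determinant $1$. If $\phi\ne0$, one eigenvalue is $1$, so $\gamma=I$. If $\phi=0$, an eigenline of $\gamma$ would have degree $d/2$, so $\gamma=\pm I$. Hence $\hat{\mathcal B}=\hat{\mathcal B}_0$, and the only nontrivial local groups are the groups $\mathbb Z_2$ along the minimum $\{\phi=0\}$.

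At a fixed point $[x]$, the subgroup $e^{isQ/q}\subset\mathcal G_x$ of Lemma 2.3 lifts the circle action. It acts linearly in the equivariant chart $\psi$, so $\xi(t)=Lt$ with $L$ skew-Hermitian. By (2.6) the critical set in the chart is $\ker L$, and the Hessian of $f$ at $0$ is
$$-\pi^{-1}\operatorname{Re}\langle iLw,w'\rangle .$$
This is nondegenerate on $(\ker L)^\perp$, and its negative eigenspace is complex. So $f$ is Morse–Bott, with oriented negative bundles.

The gradient flow retracts a small sublevel set onto the minimum, and above the minimum $\hat{\mathcal B}$ is a manifold. The Morse–Bott inequalities therefore hold as usual. For Poincaré polynomials over $\mathbb Z/\ell$, with $\ell$ prime, they read
$$\sum_C s^{\operatorname{ind}C}P_s(C)-P_s(\hat{\mathcal B})=(1+s)M(s),$$
where $C$ runs over the critical components and $M$ has nonnegative coefficients.

Floyd's inequality [Br, Ch. III, §7] states that when $\mathbb Z/\ell$ acts on a compact Hausdorff space, the total mod $\ell$ Čech Betti number of the fixed set is at most that of the space. Our action is quasi-free, so the fixed set of $\mathbb Z/\ell\subset U(1)$ is exactly the critical set. Hence $M(1)\le0$, and $M=0$.

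This holds for every prime. The integral homology groups are finitely generated, so it holds over $\mathbb Q$ too, and thus over every field. The proof of Theorem 1.3 is complete. ∎

## 5. Birationality of the reduced spaces

*Proof of Corollary 1.4.* Let $U_\tau\subset\mathcal B_\tau$ be the set of general pairs. It is Zariski open, because stability of bundles and the absence of zeros are Zariski open conditions on the universal family. By Proposition 3.1 it is nonempty and dense, and it consists of *all* general pairs of rank $R$ and degree $d$. For two noncritical values $\tau,\tau'$, the universal families therefore define mutually inverse morphisms between $U_\tau$ and $U_{\tau'}$. ∎

## 6. Concluding remarks

The birational maps of §5 are those induced by the gradient flow in [B-D-W]. Indeed, the gradient of $f$ is a multiple of $\Pi_xd_1I$, which lies in $\operatorname{im}d_1$. The flow thus preserves the isomorphism class of a pair.

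Neither Theorem 1.3 nor Corollary 1.4 requires a description of the loci where these maps fail to be isomorphisms, and we have not given one. For that description, and for Thaddeus' resolution of the maps by blow-ups in rank two, see [B-D-W, §§4–6] and [Th1].
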